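\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mF}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\mH}{\mathcal H}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\im}{\mathrm{i}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finite braid group images and Eisenstein integers]
{Finite braid group images from the Eisenstein integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the braid group has finite image in the
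$(3,6)$-quotients of the Hecke algebras. The Markov trace supplies
coordinates in which every braid is a vector of Eisenstein integers, and
unitarity makes these vectors bounded. No auxiliary algebra is needed. We
close with remarks on other roots of unity and on the structure of the image.
\end{abstract}
\maketitle

\section{Introduction}

Jones \cite{J86} determined which of the unitary braid group representations
coming from Temperley--Lieb algebras have finite image. Wenzl \cite{W}
constructed a larger family of unitary representations from the quotients
$\mH_n(k,\ell)$ of the Hecke algebras at $q=e^{2\pi\im/\ell}$, and Freedman,
Larsen and Wang \cite{FLW} studied the closures of their images, which are
usually infinite. The pair $(k,\ell)=(3,6)$, corresponding to the modular
category $\CC(\ssl_3,6)$, is an exception. Finiteness in this case was
discovered by Goldschmidt and Jones and, independently, by Larsen. The first
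published proof is due to Rowell \cite{R}.

Rowell, following notes of Goldschmidt and Jones, embeds $\mH_n(3,6)$ in an
algebra built from copies of the quaternions. He shows that braids act on
its monomials by signed permutations, and controls the kernel of this action
by computing the center of the algebra and taking determinants. Galindo and
Rowell \cite{GR} have recently realized these representations by a
Yang--Baxter operator, and their finiteness argument likewise combines the
normalization of a Pauli group with determinants. Another proof comes from
the theorem of Green and Nikshych \cite{GN} on weakly group-theoretical
braided fusion categories, which applies because fusion categories of
dimension $36$ are solvable \cite{ENO}.

The purpose of this note is to show that none of this structure is needed:
the image is finite because $\Z[e^{2\pi\im/6}]$ is discrete in $\C$. The
ingredients are classical. That integrality and unitarity together force
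finiteness is a familiar principle for monodromy groups \cite{BH}; see
\cite{V,N} for its use with other braid group representations. Recovering a
group element from its traces against a basis is Burnside's device \cite{B}.
The induction in Lemma \ref{intlemma} is the usual one for computing
Ocneanu's trace \cite{J87}. Our observation is that, applied to the Markov
trace, these suffice.

Section \ref{hecke} contains the definitions needed to state the theorem,
and Section \ref{main} contains the whole proof. Section \ref{disc}, on
which the proof does not depend, discusses other parameters and the
structure of the image.

\section{Hecke Algebras}\label{hecke}

Fix integers $\ell\geq 3$ and $1\leq k<\ell$, and put
\[
q=e^{2\pi\im/\ell},\qquad \eta=\frac{q-q^k}{(1+q)(1-q^k)}.
\]

\begin{definition}
The \emph{Hecke algebra} $\mH_n(q)$ is the unital $\C$-algebra presented by
generators $g_1,\ldots,g_{n-1}$ and the relations
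\begin{enumerate}
\item[(H1)] $g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1}$,
\item[(H2)] $g_ig_j=g_jg_i$ for $|i-j|>1$,
\item[(H3)] $g_i^2=(q-1)g_i+q$.
\end{enumerate}
\end{definition}

The braid group $\B_n$ maps to the units of $\mH_n(q)$ by
$\sigma_i\mapsto g_i$, and the elements $e_i=(q-g_i)/(1+q)$ are idempotents.
Ocneanu's \emph{Markov trace} (see \cite{J87,W}) is the linear functional
$\tr$ on $\bigcup_n\mH_n(q)$ with
\[
\tr(1)=1,\qquad \tr(ab)=\tr(ba),\qquad
\tr(xe_n)=\eta\tr(x)\quad\text{for }x\in\mH_n(q).
\]
For a braid $\beta$ we write $\tr(\beta)$ for the trace of its image. The
\emph{$(k,\ell)$-quotient} is $\mH_n(k,\ell)=\mH_n(q)/\Ann(\tr)$, where
\[
\Ann(\tr)=\{a\in\mH_n(q):\tr(ab)=0\text{ for all }b\in\mH_n(q)\}.
\]
By this definition $\tr$ descends to $\mH_n(k,\ell)$, and the pairing
$(a,b)\mapsto\tr(ab)$ is nondegenerate there.

Wenzl \cite{W} constructed a faithful representation $\rho^{(k,\ell)}$ of
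$\mH_n(k,\ell)$ on a finite dimensional Hilbert space in which the $e_i$ act
by orthogonal projections. Hence $g_i=q(1-e_i)-e_i$ acts by a unitary
operator. The resulting unitary representation
$\sigma_i\mapsto\rho^{(k,\ell)}(g_i)$ of $\B_n$ is the \emph{Jones--Wenzl
representation}.

\section{Finiteness of the Image}\label{main}

Let $(k,\ell)=(3,6)$, and let $\phi_n$ be the corresponding unitary
Jones--Wenzl representation of $\B_n$. Here $q^2=q-1$, so
$\Z[q]=\Z+\Z q$ is the lattice of Eisenstein integers. Also $\eta=1/2$, so
the Markov property reads
\begin{equation}\label{markov}
2\tr(xg_n)=(q-1)\tr(x)\qquad\text{for }x\in\mH_n(q).
\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{R}}]\label{mainthm}
For every $n$, the group $\phi_n(\B_n)$ is finite.
\end{theorem}

We first bound the denominators of the traces of braids (Lemma
\ref{intlemma}), and then check that a group of unitary matrices with such
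traces is finite (Lemma \ref{finlemma}).

\begin{lemma}\label{intlemma}
For every $\beta\in\B_n$ we have $2^{n-1}\tr(\beta)\in\Z[q]$.
\end{lemma}

\begin{proof}
Let $L_n\subset\mH_n(q)$ be the unital $\Z[q]$-subalgebra generated by
$g_1,\ldots,g_{n-1}$, so that $L_1=\Z[q]$. It contains
$g_i^{-1}=q^{-1}(g_i+1-q)$, and hence the image of $\B_n$. We claim that
\begin{equation}\label{span}
L_{n+1}=L_n+L_ng_nL_n,
\end{equation}
where $L_ng_nL_n$ denotes the set of sums of products $xg_ny$ with
$x,y\in L_n$. The right side contains $L_n$ and $g_n$, so we need only show
that it is closed under multiplication, that is, that it contains
$g_nL_ng_n$. For $n=1$ this is (H3). For $n>1$ we have
$L_n=L_{n-1}+L_{n-1}g_{n-1}L_{n-1}$ by induction, and for $x,y\in L_{n-1}$
the relations give
\[
g_nxg_n=(q-1)xg_n+qx,\qquad
g_n(xg_{n-1}y)g_n=(xg_{n-1})g_n(g_{n-1}y).
\]
This proves \eqref{span}.

For $x,y\in L_n$, equation \eqref{markov} gives
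$2\tr(xg_ny)=(q-1)\tr(yx)$. So $2\tr(L_{n+1})\subset\tr(L_n)$ by
\eqref{span}, and therefore $2^{n-1}\tr(L_n)\subset\tr(L_1)=\Z[q]$.
\end{proof}

\begin{lemma}\label{finlemma}
Let $G$ be a group of unitary matrices with complex linear span $A$, and let
$f:A\to\C$ be a linear functional such that the pairing $(a,b)\mapsto f(ab)$
is nondegenerate. If $f(G)\subset\Z[q]$, then $G$ is finite.
\end{lemma}

\begin{proof}
Choose a basis $b_1,\ldots,b_d$ of $A$ from among the elements of $G$. By
nondegeneracy the linear map
\[
T:A\to\C^d,\qquad T(a)=\bigl(f(ab_1),\ldots,f(ab_d)\bigr)
\]
is injective. The set $T(G)$ lies in the lattice $\Z[q]^d$ because
$Gb_j=G$, and it is bounded because $G$ is. A bounded subset of a lattice is
finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The group $G=\phi_n(\B_n)$ consists of unitary matrices, and
$\rho^{(3,6)}$ identifies its span with $\mH_n(3,6)$, where the trace
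pairing is nondegenerate. By Lemma \ref{intlemma}, we may apply Lemma
\ref{finlemma} with $f=2^{n-1}\tr$.
\end{proof}

\begin{remark}
The only results quoted are the constructions of $\tr$ and of the unitary
representation $\phi_n$, which enter the statement of the theorem. They hold
equally for all $(k,\ell)$, including the pairs with infinite image.
\end{remark}

\section{Concluding Remarks}\label{disc}

\subsection{Other Roots of Unity}
For general $(k,\ell)$, equation \eqref{markov} becomes
\[
(1-q^k)\tr(xg_n)=q^k(1-q)\tr(x),
\]
so Lemma \ref{intlemma} holds with $1-q^k$ in place of $2$. Lemma
\ref{finlemma} requires only that $\Z[q]$ be a lattice in $\C$, which
happens exactly for $\ell=3,4,6$. The same proof therefore gives finite
image for these $\ell$ and all $k$ and $n$. This includes the
Temperley--Lieb cases $(2,4)$ and $(2,6)$ of \cite{J86}. For every other
$\ell$, the $(2,\ell)$ image is infinite once $n\geq5$
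\cite[Theorem 0.1]{FLW}.

\subsection{The Structure of the Image}
Return to $(k,\ell)=(3,6)$. The proof above does not say which finite group
occurs. A connection with unitary groups over $\mF_4$ is suggested in
\cite{LR}, and \cite[Remark 3.1]{R} proposes looking for an action by
pseudo-reflections of order $3$. Such an action can also be recognized from
the trace.

Write $\mF_4=\{0,1,\omega,\omega^2\}$ and $\bar x=x^2$. Give
$V=\mF_4^{2n-1}$ the Hermitian form $\langle x,y\rangle=\sum x_j\bar y_j$
and the standard basis $\epsilon_j$. For $1\leq i\leq n-1$ set
\[
r_i=\epsilon_{2i-1}+\epsilon_{2i}+\epsilon_{2i+1},\qquad
p_i(v)=\langle v,r_i\rangle r_i,\qquad t_i=1+\omega^2p_i.
\]
Since $\langle r_i,r_i\rangle=1$, the map $t_i$ is the isometry that fixes
$r_i^\perp$ pointwise and multiplies $r_i$ by $\omega$. If $|i-j|>1$ then
$p_ip_j=0$. If $|i-j|=1$ then $p_ip_jp_i=p_i$, whence
$t_it_jt_i-t_jt_it_j=(1+\omega+\omega^2)(p_i-p_j)=0$. So
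$\psi(\sigma_i)=t_i$ defines an action of $\B_n$ on $V$. Write $\Fix(h)$
for $\ker(h-1)$, and put
\[
\tau(\beta)=(-2)^{\dim\Fix(\psi(\beta))-\dim V}.
\]
Up to normalization, $\tau$ comes from the Weil character of the finite
unitary group \cite{G}. Its identification with the Markov trace below is a
braid counterpart of the evaluation of the HOMFLY-PT polynomial in
\cite{LM}.

\begin{proposition}\label{refl}
The rescaled representation $\phi_n':\sigma_i\mapsto q\,\phi_n(\sigma_i)$
has the same kernel as $\psi$. Thus
$\phi_n'(\B_n)\cong\langle t_1,\ldots,t_{n-1}\rangle$.
\end{proposition}

\begin{proof}
Fix $\beta\in\B_n$ and $i$, and put $h=\psi(\beta)$. The subspace
$W=\{v:hv-v\in\mF_4r_i\}$ contains $\Fix(t_i^jh)$ for every $j$. For
$v\in W$ write
\[
v=v_0+a(v)r_i,\qquad hv=v_0+b(v)r_i,\qquad v_0\in r_i^\perp.
\]
Since $h$ is an isometry, $a\bar a=b\bar b$, so the linear functionals $a,b$
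on $W$ have the same kernel $K$. They are not zero. Otherwise
$\Fix(h)\subset r_i^\perp$, so $r_i\in\Fix(h)^\perp=(h-1)V$, which gives
$v\in W$ with $b(v)-a(v)=1$. Hence $a=\omega^jb$ for exactly one
$j\in\{0,1,2\}$. The space $\Fix(t_i^jh)=\ker(a-\omega^jb)$ is $W$ for this
$j$, and is the hyperplane $K\subset W$ for the other two. As $-2+1+1=0$,
we obtain
\begin{equation}\label{skein}
\tau(\beta)+\tau(\sigma_i\beta)+\tau(\sigma_i^2\beta)=0.
\end{equation}
If $\beta\in\B_i$, then $(h-1)V$ lies in the span of $r_1,\ldots,r_{i-1}$,
which does not contain $r_i$. In that case $W=\Fix(h)$, and so
\begin{equation}\label{stab}
\tau(\sigma_i\beta)=-\tau(\beta)/2\qquad\text{for }\beta\in\B_i.
\end{equation}

The kernel of the surjection $\C\B_n\to\mH_n(q)$, $\sigma_i\mapsto qg_i$,
is the ideal generated by the elements $1+\sigma_i+\sigma_i^2$. Since $\tau$
is a class function, \eqref{skein} shows that it induces a trace on
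$\mH_n(q)$, with value $1$ at the identity. By \eqref{stab} and
$q(q-1)=-1$, this trace satisfies \eqref{markov} at each level below $n$.
It therefore equals $\tr$, by induction using \eqref{span}. By
nondegeneracy, $\phi_n'(\beta)=1$ if and only if
$\tau(\beta\gamma)=\tau(\gamma)$ for all $\gamma\in\B_n$. This holds when
$\psi(\beta)=1$. Conversely, $\gamma=1$ gives $\tau(\beta)=1$, which means
that $\psi(\beta)=1$.
\end{proof}

Since $q^6=1$, Proposition \ref{refl} gives a second proof of Theorem
\ref{mainthm}. It is longer than the one in Section \ref{main}, but it does
not use the unitarity of $\phi_n$.

\begin{thebibliography}{99}

\bibitem{BH} F. Beukers and G. Heckman, \emph{Monodromy for the
hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989),
325--354.

\bibitem{B} W. Burnside, \emph{On criteria for the finiteness of the order
of a group of linear substitutions}, Proc. London Math. Soc. (2) \textbf{3}
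(1905), 435--440.

\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{Weakly
group-theoretical and solvable fusion categories}, Adv. Math. \textbf{226}
(2011), 176--205.

\bibitem{FLW} M. H. Freedman, M. J. Larsen and Z. Wang, \emph{The
two-eigenvalue problem and density of Jones representation of braid groups},
Comm. Math. Phys. \textbf{228} (2002), 177--199.

\bibitem{GR} C. Galindo and E. C. Rowell, \emph{Unitary Yang--Baxter
operators: towards a classification}, arXiv:2608.16865.

\bibitem{G} P. G\'erardin, \emph{Weil representations associated to finite
fields}, J. Algebra \textbf{46} (1977), 54--101.

\bibitem{GN} J. Green and D. Nikshych, \emph{On the braid group
representations coming from weakly group-theoretical braided fusion
categories}, J. Algebra Appl. \textbf{20} (2021).

\bibitem{J86} V. F. R. Jones, \emph{Braid groups, Hecke algebras and type
$\mathrm{II}_1$ factors}, in Geometric methods in operator algebras (Kyoto,
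1983), Pitman Res. Notes Math. Ser. \textbf{123}, 1986, 242--273.

\bibitem{J87} V. F. R. Jones, \emph{Hecke algebra representations of braid
groups and link polynomials}, Ann. of Math. (2) \textbf{126} (1987),
335--388.

\bibitem{LR} M. J. Larsen and E. C. Rowell, \emph{Unitary braid
representations with finite image}, Algebr. Geom. Topol. \textbf{8} (2008),
2063--2079.

\bibitem{LM} W. B. R. Lickorish and K. C. Millett, \emph{Some evaluations of
link polynomials}, Comment. Math. Helv. \textbf{61} (1986), 349--359.

\bibitem{N} H. Negami, \emph{Finite images of braid group representations
and algebraic solutions of KZ-type equations}, arXiv:2609.25805.

\bibitem{R} E. C. Rowell, \emph{A quaternionic braid representation (after
Goldschmidt and Jones)}, Quantum Topol. \textbf{2} (2011), 173--182;
arXiv:1006.4808, whose numbering we follow.

\bibitem{V} T. N. Venkataramana, \emph{Image of the Burau representation at
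$d$-th roots of unity}, Ann. of Math. (2) \textbf{179} (2014), 1041--1083.

\bibitem{W} H. Wenzl, \emph{Hecke algebras of type $A_n$ and subfactors},
Invent. Math. \textbf{92} (1988), 349--383.

\end{thebibliography}

\end{document}
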